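# A degree-counting proof of superintegrability for the (q,t)-Gaussian ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byun and Forrester proved a closed formula for the average of a Macdonald polynomial in the Al-Salam–Carlitz, or $(q,t)$-Gaussian, ensemble. We give a short new proof. If the endpoints $a,b$ of the ensemble are treated as variables, all averages are symmetric polynomials in $a$ and $b$. We show that the degree $n$ part of the ratio of the generating functions of the two sides is divisible by $a^n$. By symmetry it is also divisible by $b^n$, so it vanishes for $n\ge1$. The proof needs only the moments of the one-variable weight and three textbook properties of Macdonald polynomials.

## 1. Introduction

### The theorem

Fix $0<q<1$ and integers $N,m\ge1$, and put $t=q^m$. Write $(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j)$. For $a<0<b$, the Jackson integral is

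$$\int_a^b g(x)\,d_qx=(1-q)\sum_{j\ge0}q^j\bigl(b\,g(bq^j)-a\,g(aq^j)\bigr).$$

Put

$$w(x)=(qx/a;q)_\infty\,(qx/b;q)_\infty,\qquad 
\Delta(x)=\prod_{1\le i<j\le N}\ \prod_{p=1-m}^{m}(x_i-q^px_j).$$

The average of a symmetric polynomial $f(x_1,\dots,x_N)$ is

$$\langle f\rangle=\frac{\int_{[a,b]^N}f(x)\,\Delta(x)\prod_i w(x_i)\,d_qx_i}{\int_{[a,b]^N}\Delta(x)\prod_i w(x_i)\,d_qx_i}.\tag{1}$$

The denominator is positive. Indeed, $w>0$ on the lattice $\{aq^j,bq^j:j\ge0\}$. For lattice points $x_i$ and $x_j$, either $x_i$ equals one of the $2m$ numbers $q^px_j$ or it lies on the same side of all of them. Hence $\Delta\ge0$ on the lattice, and $\Delta>0$ at $x_i=bq^{(m+1)i}$.

Let $P_\kappa=P_\kappa(\,\cdot\,;q,t)$ be the Macdonald symmetric function. Write $P_\kappa\bigl[\frac{a+b}{1-t}\bigr]$ for its value under the substitution $p_k\mapsto(a^k+b^k)/(1-t^k)$ of the power sums. Write $P_\kappa\bigl[\frac1{1-t}\bigr]$ for its value under $p_k\mapsto1/(1-t^k)$.

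**Theorem.** *For every partition $\kappa$,*

$$\langle P_\kappa\rangle=P_\kappa(1,t,\dots,t^{N-1})\;\frac{P_\kappa\bigl[\frac{a+b}{1-t}\bigr]}{P_\kappa\bigl[\frac1{1-t}\bigr]}.\tag{2}$$

Since $p_k(1,t,\dots,t^{N-1})=(1-t^{kN})/(1-t^k)$, the case $b=1$ is exactly Theorem 1.1 of Byun and Forrester [4]. The parameter $b$ is only a rescaling, but it displays the symmetry on which our proof rests. Byun and Forrester also remark that the average can be defined for all $0<t<1$. Section 4 extends (2) to that setting.

### Previous proofs

The identity goes back to a conjecture of Morozov, Popolitov and Shakirov [10].

* Byun and Forrester [4] deduce it from an integral formula of Baker and Forrester [2, Prop. 4.8], which carries the difficulty. That formula comes from the theory of multivariable Al-Salam–Carlitz polynomials. Their orthogonality is proved in [2] by constructing an eigenoperator and showing, through affine Hecke algebra calculations, that it is self-adjoint.
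* Cassia and Mishnyakov [5] derive the deformed Virasoro constraints, resum them into one recursion, and solve it using relations in the quantum toroidal $\mathfrak{gl}_1$ algebra.
* Liu, Wang, Yang and Zhao [8] give a general method for such identities. They obtain constraints for Macdonald hypergeometric series from Pieri formulas and $W$-operators, derive constraints for the integrals, and apply a uniqueness theorem.

The papers [5, 8] also treat other ensembles, which we do not consider. In related work, Olshanski [12] expands the multivariable big $q$-Jacobi polynomials in Macdonald polynomials by way of Koornwinder and interpolation polynomials.

### What is new

The contribution is the proof. Each of the three proofs above finds a difference equation for the $N$-particle measure and then identifies its solution. The proof in Section 3 does neither. Beyond the positivity already checked, it uses only two evident facts about $\Delta$:

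1. It is homogeneous of degree $mN(N-1)$.
2. It vanishes when $x_i=q^px_j$ with $i\ne j$ and $|p|<m$.

It needs no multivariable orthogonal polynomials for the weight, no Ward identities, no Pieri coefficients and no commutation relations. The value of the normalising integral is not needed either. The case of the Baker–Forrester formula that is quoted in [4] is proved here, as equation (8).

The ingredients have precedents. Lemma 1 is classical, for the weight of Al-Salam and Carlitz [1]. The vanishing of a $q$-discriminant on most of a $q$-lattice is used in the Károlyi–Nagy proof of the $q$-Dyson theorem [6]. Applying Macdonald operators to a Cauchy product is a standard device [9, 3], and Lemma 3 is closely related to the binomial formulas of Okounkov [11] and Lassalle [7]. We prove all three lemmas in full.

## 2. The facts used about Macdonald polynomials

If $\kappa$ has more than $N$ parts, then $P_\kappa$ vanishes in $N$ variables and (2) reads $0=0$. From now on all partitions have at most $N$ parts.

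The polynomials $P_\kappa(y_1,\dots,y_N)$ are homogeneous of degree $|\kappa|$ and form a basis of the symmetric polynomials. As usual $Q_\kappa$ denotes the dual Macdonald function, a nonzero multiple of $P_\kappa$. Put

$$\xi_\lambda=(q^{\lambda_1}t^{N-1},q^{\lambda_2}t^{N-2},\dots,q^{\lambda_N}),\qquad 
c_\kappa=P_\kappa\Bigl[\frac1{1-t}\Bigr],\qquad 
\Pi(y)=\prod_{i=1}^N\frac1{(y_i;q)_\infty}.$$

The numbers $P_\kappa(\xi_0)=P_\kappa(1,t,\dots,t^{N-1})$ and $c_\kappa$ are nonzero [9, VI (6.17)]. We do not need their values. All series in $y$ are formal power series.

We use three results from Chapter VI of Macdonald's book [9], valid for $q,t\in(0,1)$. None of them involves the measure (1).

**(M1) Cauchy identity** [9, VI (4.13)].

$$\sum_\kappa P_\kappa(X)\,Q_\kappa(y)=\exp\sum_{k\ge1}\frac{1-t^k}{1-q^k}\,\frac{p_k(X)\,p_k(y)}k .$$

Since $\log\Pi(y)=\sum_{k\ge1}p_k(y)/\bigl(k(1-q^k)\bigr)$, specialising $X$ gives

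$$\sum_\kappa P_\kappa\Bigl[\frac{a+b}{1-t}\Bigr]Q_\kappa(y)=\Pi(ay)\,\Pi(by),\qquad 
\sum_\kappa c_\kappa\,Q_\kappa(y)=\Pi(y).\tag{3}$$

**(M2) Eigenvalue equations** [9, VI (3.4), (4.15)]. For $I\subseteq\{1,\dots,N\}$, let $T_I$ replace $y_i$ by $qy_i$ for each $i\in I$. For $1\le r\le N$ put

$$D_r=\sum_{|I|=r}A_I\,T_I,\qquad A_I=t^{\binom{|I|}2}\prod_{i\in I,\ j\notin I}\frac{ty_i-y_j}{y_i-y_j}.$$

Then $D_rQ_\kappa=e_r(\xi_\kappa)\,Q_\kappa$, where $e_r$ is the $r$-th elementary symmetric polynomial.

**(M3) Koornwinder's evaluation symmetry** [9, VI (6.6)].

$$\frac{P_\kappa(\xi_\lambda)}{P_\kappa(\xi_0)}=\frac{P_\lambda(\xi_\kappa)}{P_\lambda(\xi_0)}.$$

## 3. Proof of the theorem

### Step 1. One variable

For integers $n,k\ge0$ let

$${n\brack k}=\frac{(1-q^n)(1-q^{n-1})\cdots(1-q^{n-k+1})}{(q;q)_k}.$$

This vanishes for $k>n$. For fixed $k$ it is a polynomial of degree $k$ in $q^n$.

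**Lemma 1.** *The moments $\mu_n=\int_a^bx^nw\,d_qx\big/\int_a^bw\,d_qx$ are*

$$\mu_n=\sum_{k=0}^n{n\brack k}a^kb^{n-k}.$$

*In particular, $\mu_n$ is a symmetric homogeneous polynomial of degree $n$ in $a,b$.*

*Proof.* Let $g(x)=x^n(x-a)(x-b)w(x)$ with $n\ge0$. Then $g(qx)=ab\,q^nx^nw(x)$. The Jackson integral of $(g(x)-g(qx))/x$ telescopes to $(1-q)(g(b)-g(a))=0$. Therefore

$$\mu_{n+1}-(a+b)\mu_n+ab(1-q^n)\mu_{n-1}=0,$$

where the last term is absent for $n=0$.

This recurrence says that $M(z)=\sum_n\mu_nz^n/(q;q)_n$ satisfies $(1-az)(1-bz)M(z)=M(qz)$. As $M(0)=1$, we get $M(z)=1/\bigl((az;q)_\infty(bz;q)_\infty\bigr)$. Now expand both factors by Euler's formula $1/(z;q)_\infty=\sum_kz^k/(q;q)_k$. ∎

### Step 2. Averages as polynomials in the endpoints

**Lemma 2.**

(i) *If $f$ is symmetric and homogeneous of degree $n$, then $\langle f\rangle$ is a symmetric homogeneous polynomial of degree $n$ in $a,b$.*

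(ii) *There are constants $v_{k,\lambda}$, independent of $f$ and $a$, such that for every symmetric polynomial $f$,*

$$\langle f\rangle\big|_{b=1}=\sum_{k\ge0}a^k\sum_{|\lambda|\le k}v_{k,\lambda}\,f(\xi_\lambda).\tag{4}$$

*Proof.* Define a linear map $J:\mathbb R[x_1,\dots,x_N]\to\mathbb R[a,b]$ on monomials by $J(x^\nu)=\mu_{\nu_1}\cdots\mu_{\nu_N}$. Then

$$\langle f\rangle=J(f\Delta)/J(\Delta).$$

By Lemma 1, $J(F)$ is always symmetric in $a,b$. If $F$ is homogeneous, then $J(F)$ is homogeneous of the same degree.

Let $J_k(F)$ be the coefficient of $a^k$ in $J(F)|_{b=1}$. Then

$$J_k(x^\nu)=\sum_{k_1+\dots+k_N=k}\ \prod_{i=1}^N{\nu_i\brack k_i}.$$

This is a polynomial of total degree at most $k$ in $q^{\nu_1},\dots,q^{\nu_N}$. Write it as $\sum_{|\alpha|\le k}u_{k,\alpha}\,q^{\alpha\cdot\nu}$, with $\alpha\in\mathbb Z_{\ge0}^N$ and with $u_{k,\alpha}$ independent of $\nu$. The number $q^{\alpha\cdot\nu}$ is the value of $x^\nu$ at the point $q^\alpha=(q^{\alpha_1},\dots,q^{\alpha_N})$. So, by linearity,

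$$J_k(F)=\sum_{|\alpha|\le k}u_{k,\alpha}\,F(q^\alpha)\qquad\text{for every polynomial }F.\tag{5}$$

Take $F=f\Delta$ with $f$ symmetric and homogeneous, and put $d=m\binom N2$. We have $\Delta(q^\alpha)=0$ unless the entries of $\alpha$ differ pairwise by at least $m$. In that case $\alpha$ is a rearrangement of $(\lambda_i+m(N-i))_{i=1}^N$ for a unique partition $\lambda$, and

$$|\alpha|=|\lambda|+d,\qquad f(q^\alpha)=f(\xi_\lambda).\tag{6}$$

By (5) and (6), $J_k(f\Delta)=0$ for $k<d$. Hence the homogeneous polynomial $J(f\Delta)$ is divisible by $a^d$. By symmetry it is divisible by $(ab)^d$.

Since $\Delta$ has degree $2d$, the case $f=1$ gives $J(\Delta)=C\,(ab)^d$ for a constant $C$. We have $C\neq0$ because the denominator of (1) is positive. Thus $\langle f\rangle=J(f\Delta)/\bigl(C(ab)^d\bigr)$ is a polynomial with the properties stated in (i).

The coefficient of $a^k$ in $\langle f\rangle|_{b=1}$ is $J_{k+d}(f\Delta)/C$. By (5) and (6), this gives (4) with

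$$v_{k,\lambda}=C^{-1}\sum_\alpha u_{k+d,\alpha}\,\Delta(q^\alpha),$$

where $\alpha$ runs over the rearrangements of $(\lambda_i+m(N-i))_{i=1}^N$. By linearity, (4) holds for all symmetric $f$. ∎

### Step 3. A degree bound for the generating function

Define

$$K(x;y)=\sum_\kappa\frac{P_\kappa(x)}{P_\kappa(\xi_0)}\,c_\kappa\,Q_\kappa(y).$$

This is a power series in $y$ whose coefficients are symmetric polynomials in $x$. It is the series called ${}_0\mathcal F_0$ in [2, 4].

**Lemma 3.** *For every partition $\lambda$, the series $K(\xi_\lambda;y)/\Pi(y)$ is a polynomial in $y$ of degree at most $|\lambda|$.*

*Proof.* By (M3),

$$K(\xi_\lambda;y)=\frac1{P_\lambda(\xi_0)}\sum_\kappa P_\lambda(\xi_\kappa)\,c_\kappa\,Q_\kappa(y).$$

The polynomial $P_\lambda$ is a linear combination of products $e_{r_1}\cdots e_{r_s}$ with $r_1+\dots+r_s=|\lambda|$. By (M2) and (3), $K(\xi_\lambda;y)$ is therefore a linear combination of the corresponding series $D_{r_1}\cdots D_{r_s}\Pi$.

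It now suffices to show that if $\phi$ is a symmetric polynomial of degree at most $n$, then $\psi=D_r(\phi\,\Pi)/\Pi$ is a symmetric polynomial of degree at most $n+r$. Since $T_I\Pi=\Pi\cdot\prod_{i\in I}(1-y_i)$, we have

$$\psi=\sum_{|I|=r}A_I\,(T_I\phi)\prod_{i\in I}(1-y_i).$$

This is a symmetric rational function. Let $V=\prod_{i<j}(y_i-y_j)$. Each $VA_I$ is a polynomial of degree $\deg V$. So $V\psi$ is an antisymmetric polynomial of degree at most $\deg V+n+r$. Every antisymmetric polynomial is divisible by $V$, and the claim follows. ∎

### Step 4. Conclusion

Average $K$ over $x$, coefficient by coefficient in $y$, and write

$$\frac{\langle K(x;y)\rangle}{\Pi(ay)\,\Pi(by)}=\sum_{\gamma\in\mathbb Z_{\ge0}^N}R_\gamma(a,b)\,y^\gamma.\tag{7}$$

By Lemma 2(i), each $R_\gamma$ is a symmetric homogeneous polynomial of degree $|\gamma|$ in $a,b$. Clearly $R_0=1$.

By Lemma 2(ii), at $b=1$ the left side of (7) equals

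$$\frac1{\Pi(ay)}\ \cdot\ \sum_{k\ge0}a^k\sum_{|\lambda|\le k}v_{k,\lambda}\,\frac{K(\xi_\lambda;y)}{\Pi(y)}.$$

In each of these two factors, a monomial $a^ky^\gamma$ occurs only if $k\ge|\gamma|$. This is obvious for the first factor, and for the second it is Lemma 3. The same therefore holds for their product.

So $a^{|\gamma|}$ divides $R_\gamma(a,1)$. By homogeneity, $R_\gamma(a,b)$ is a constant multiple of $a^{|\gamma|}$. It is also symmetric in $a$ and $b$, so $R_\gamma=0$ for $\gamma\ne0$. We have proved

$$\langle K(x;y)\rangle=\Pi(ay)\,\Pi(by).\tag{8}$$

Finally, as in [4], compare the coefficients of $Q_\kappa(y)$. By (3) this gives

$$\frac{\langle P_\kappa\rangle}{P_\kappa(\xi_0)}\,c_\kappa=P_\kappa\Bigl[\frac{a+b}{1-t}\Bigr],$$

which is (2). ∎

**Remark.** The proof applies unchanged to any polynomial $\Delta$ that has properties 1 and 2 of the introduction and whose integral is nonzero. In particular, it covers the symmetric form of the density in [4], in which each factor $x_i-q^mx_j$ is replaced by $x_i-x_j$. No symmetrisation lemma is needed.

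## 4. Complement: all $0<t<1$

The theorem is now proved. This section treats the wider definition of the average mentioned in the remark following the proof in [4].

Fix $q$ and $a<0$, and let $b=1$. For $0<t<1$, the average $\langle\cdot\rangle_t$ is defined by Stokman's big $q$-Jacobi measure [13, Eq. (5.2)], with his four parameters equal to $(0,0,1,-a)$ and with total mass normalised to one. For $t=q^m$ it agrees with (1) on symmetric polynomials; see [13, Eq. (5.18)] and [2, §5].

We need only know that these averages are rational in $t$. For this we quote the basic properties of the measure from [13]. With $T_i=T_{\{i\}}$ acting on $x$, the operator

$$H_t=\sum_{i=1}^N\frac1{x_i^2}\Biggl(\frac{a\,t^{N-1}}q\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}\,(T_i-1)+(x_i-1)(x_i-a)\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}\,(T_i^{-1}-1)\Biggr)$$

is self-adjoint on symmetric polynomials for the form $\langle fg\rangle_t$. It is also triangular on the monomial symmetric polynomials:

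$$H_t\,m_\lambda=\sum_{\nu\le\lambda}E_{\lambda\nu}(t)\,m_\nu,\qquad E_{\lambda\lambda}(t)=\sum_{i=1}^Nt^{i-1}(q^{-\lambda_i}-1).$$

Here $\nu\le\lambda$ means that $\nu_1+\dots+\nu_i\le\lambda_1+\dots+\lambda_i$ for all $i$.

**Corollary.** *Formula (2), with $b=1$, holds for $\langle\cdot\rangle_t$ for all $0<t<1$.*

*Proof.* The operator $H_t$ is polynomial in $t$, hence so are the $E_{\lambda\nu}(t)$. Self-adjointness and $H_t1=0$ give

$$\sum_{\nu\le\lambda}E_{\lambda\nu}(t)\,\langle m_\nu\rangle_t=0.$$

For $\lambda\ne0$ we have $E_{\lambda\lambda}(t)>0$ on $(0,1)$. By induction on $\lambda$, each $\langle m_\lambda\rangle_t$ is therefore a rational function of $t$ with no pole in $(0,1)$.

The coefficients of $P_\kappa$ and the right side of (2) are also rational in $t$ with no pole in $(0,1)$. By the Theorem, the two sides of (2) agree at the infinitely many points $t=q^m$. Hence they agree on all of $(0,1)$. ∎
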